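\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cl}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ain}{\alpha_{\mathrm{in}}}
\newcommand{\abd}{\alpha_{\mathrm{bd}}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\capacity}{cap}

\begin{document}

\title[The optimal exponent for global H\"older solvability]{The optimal exponent for global H\"older solvability of linear and quasilinear Poisson equations}
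\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92; 35J25; 35B65; 31C45}
\keywords{$p$-Laplacian, measure data, boundary regularity, optimal H\"older exponent}

\begin{abstract}
We study the Dirichlet problem for equations of $p$-Poisson type with measurable coefficients on an arbitrary bounded open set. The right-hand side is a locally finite measure that satisfies a Morrey condition of order $\beta$ on interior balls only. We prove that the global $C^{\beta}$ estimate holds if and only if $\beta$ is strictly smaller than the critical H\"older exponent of the homogeneous equation. If a loss of exponent is allowed, the capacity density condition is not needed, and a single test measure determines both solvability and the best rate of boundary decay.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

This paper determines the exponents $\beta$ for which a $p$-Poisson equation with Morrey data of order $\beta$ can be solved in $C^{\beta}(\cl\Omega)$. This sharpens a theorem of Hara \cite[Theorem 1.1]{H23}, which gives an unspecified H\"older exponent under a capacity density condition.

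Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set, let $\delta(x):=\dist(x,\partial\Omega)$, and let $1<p<\infty$. We look for weak solutions $u\in W^{1,p}_{\loc}(\Omega)\cap C(\cl\Omega)$ to
\begin{equation}\label{eq:DE}
\begin{cases}
\Lo u:=-\divergence\A(x,\nabla u)=\nu&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is a locally finite signed Radon measure. The map $\A$ is measurable in $x$, continuous in $z$, and satisfies the conditions of \cite{HKM}: for $z\ne z'$ and $t\neq0$,
\begin{equation}\label{eq:structure}
\begin{gathered}
\A(x,z)\cdot z\ge|z|^p,\qquad |\A(x,z)|\le L|z|^{p-1},\\
(\A(x,z)-\A(x,z'))\cdot(z-z')>0,\qquad \A(x,tz)=|t|^{p-2}t\A(x,z).
\end{gathered}
\end{equation}
One implication will also use the condition
\begin{equation}\label{eq:U}
|\A(x,z)-\A(x,z')|^2\le L'(|z|+|z'|)^{p-2}(\A(x,z)-\A(x,z'))\cdot(z-z').
\end{equation}
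It follows from the usual ellipticity and growth bounds on $D_z\A$ and requires no regularity in $x$. It holds for the $p$-Laplacian, for every uniformly elliptic linear operator, and for $(A(x)z\cdot z)^{(p-2)/2}A(x)z$ with $A$ symmetric and uniformly elliptic.

For $0<\beta\le p':=p/(p-1)$, let $\M_\beta$ be the class of measures $\nu$ such that
\[
\|\nu\|_\beta:=\sup_{x\in\Omega,\ 0<r<\delta(x)/2}\left(\frac{|\nu|(B(x,r))}{r^{\,n-p+\beta(p-1)}}\right)^{1/(p-1)}<\infty .
\]
This is the condition of \cite{H23} with $\lambda=n-p+\beta(p-1)$ and $M=\|\nu\|_\beta$. A typical element, often of infinite mass, is
\[
\mu_\beta:=\delta^{\beta(p-1)-p}\,dx.
\]

We attach two exponents to the homogeneous equation. The \emph{interior exponent} $\ain$ is the supremum of those $\alpha\in[0,1]$ for which there is a constant $C$ such that
\begin{equation}\label{eq:in}
\osc_{\theta B}h\le C\theta^\alpha\osc_Bh
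\end{equation}
whenever $0<\theta<1$ and $\Lo h=0$ in a ball $B\subset\Omega$. It is always positive, and it equals $1$ for the $p$-Laplacian by the interior gradient estimate \cite{T}. The \emph{boundary exponent} $\abd$ is the supremum of those $\alpha\in[0,1]$ for which there is a constant $C$ such that
\begin{equation}\label{eq:bd}
\sup_{\Omega\cap\theta B}h\le C\theta^\alpha
\end{equation}
whenever $0<\theta<1$, $B$ is a ball centered on $\partial\Omega$, $\Lo h\le0$ and $h\le1$ in $\Omega\cap B$, and $h\le0$ on $\partial\Omega\cap B$. We set
\[
\alpha_*:=\min\{\ain,\abd\}.
\]

\begin{theorem}\label{thm:main}
Let $\Omega$ be any bounded open set and let $0<\beta<1$. Assume \eqref{eq:structure} and \eqref{eq:U}. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\beta<\alpha_*$.
\item[(b)] There is a constant $C$ such that, for every $\nu\in\M_\beta$ and $g\in C^\beta(\partial\Omega)$, problem \eqref{eq:DE} has a unique solution $u$, and
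\begin{equation}\label{eq:main}
[u]_\beta\le C\left(\|\nu\|_\beta+[g]_\beta\right).
\end{equation}
\item[(c)] Statement \textup{(b)} holds for $g=0$.
\end{enumerate}
Without \eqref{eq:U}, we still have \textup{(a)} $\Rightarrow$ \textup{(b)} $\Rightarrow$ \textup{(c)} $\Rightarrow$ $\beta<\abd$.
\end{theorem}

Thus the admissible exponents form an open interval. If $0<\alpha_*<1$, the estimate fails at $\beta=\alpha_*$ whatever the geometry, even if \eqref{eq:in} and \eqref{eq:bd} hold with that exponent. For linear operators and for the $p$-Laplacian, one nonnegative measure already exhibits the failure (Corollary \ref{cor:qualitative}).

The threshold is explicit in many cases. For the $p$-Laplacian on a convex or $C^1$ domain, $\alpha_*=1$. For the Laplacian on a nonconvex polygon with largest angle $\omega$, $\alpha_*=\pi/\omega$. See Section \ref{sec:examples}.

The hypothesis on $\Omega$ in \cite{H23} is the capacity density condition
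\begin{equation}\label{eq:CDC}
\capacity_p(\cl B\setminus\Omega,2B)\ge\gamma\capacity_p(\cl B,2B)\quad\text{for all balls $B$ centered on }\partial\Omega,
\end{equation}
where $\gamma>0$ and $\capacity_p$ is the variational $p$-capacity. It says exactly that the interval of admissible exponents is not empty.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:structure}. Then $\alpha_*>0$ if and only if \eqref{eq:CDC} holds. In that case, the following hold for $g=0$.
\begin{enumerate}
\item[(i)] If $\nu\in\M_\beta$, $0<\beta\le p'$, then \eqref{eq:DE} has a unique solution, and
\[
[u]_{\beta_1}\le C\inrad(\Omega)^{\beta-\beta_1}\|\nu\|_\beta\quad\text{whenever }0<\beta_1\le\beta\text{ and }\beta_1<\alpha_*.
\]
\item[(ii)] If $0<\beta<\alpha_*$ and $\nu\ge0$, then \eqref{eq:DE} has a solution in $C^\beta(\cl\Omega)$ if and only if $\nu\in\M_\beta$. Moreover, $C^{-1}\|\nu\|_\beta\le[u]_\beta\le C\|\nu\|_\beta$.
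\end{enumerate}
\end{corollary}

Our second theorem allows a loss of exponent and dispenses with \eqref{eq:CDC}. Let $\sigma(\beta)$ be the supremum of those $s>0$ for which there is a function $w$ with
\[
\Lo w\ge\mu_\beta\quad\text{and}\quad0\le w\le C\delta^s\quad\text{in }\Omega.
\]
If there is no such $s$, put $\sigma(\beta)=0$.

\begin{theorem}\label{thm:general}
Let $\Omega$ be any bounded open set, let $0<\beta\le p'$ and $g=0$, and assume \eqref{eq:structure}. If $0<s<\sigma(\beta)$, then \eqref{eq:DE} has a unique solution for every $\nu\in\M_\beta$, and
\[
|u|\le C\|\nu\|_\beta\,\delta^s\quad\text{in }\Omega.
\]
If also $s<\ain$, then $[u]_s\le C\|\nu\|_\beta$. If $s>\sigma(\beta)$, there is no solution with $|u|\le C\delta^s$ for $\nu=\mu_\beta$.

In particular, every $\nu\in\M_\beta$ has a globally H\"older continuous solution if and only if the one measure $\mu_\beta$ has.
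\end{theorem}

The last condition is strictly weaker than \eqref{eq:CDC}; see Example \ref{ex:annuli}.

\subsection{Background and contribution of the paper}

The interior theory is well understood. Rakotoson and Ziemer \cite{RZ} showed that the Riesz measure of a H\"older continuous supersolution satisfies a Morrey condition. Kilpel\"ainen and Zhong \cite{KZ} proved the converse with the same exponent, provided that it is below the exponent of $\A$-harmonic functions. For $\nu=0$, condition \eqref{eq:bd} is a form of the local harmonic measure decay of Aikawa \cite{Ai} and Aikawa and Shanmugalingam \cite{AS}. They proved that $C^\beta$ boundary values have $C^\beta$ harmonic or $p$-harmonic extensions when $\beta$ is below the decay exponents.

Hara \cite{H23} treated measures that may be infinite near $\partial\Omega$ by gluing local solutions into a barrier, following Ancona \cite{An}. We compare the solution with supersolutions of the \emph{homogeneous} equation instead. Superposition is not available, and \eqref{eq:structure} gives no quantitative monotonicity. Both difficulties are handled by a Caccioppoli inequality for the difference of a subsolution and a supersolution (Lemma \ref{lem:difference}). It comes from bending the first function convexly and the second concavely. Such changes of the unknown are a familiar way to gain strictness in comparison theorems; see, e.g., \cite{BB}. The iteration over scales is of the usual perturbative kind \cite{Ca}.

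The converse is a self-improvement statement: a $C^\beta$ estimate for the Poisson problem forces homogeneous solutions to have an exponent larger than $\beta$. Its model is Perron's theorem \cite{Pe} that bounded response to bounded forcing implies exponential stability for linear differential systems. At the boundary, we apply the assumed estimate to a power of a solution. In the interior, we use a small feedback term to make a solution follow a slowly decaying $\A$-harmonic function.

\subsection{Comparison with known results}

The most general earlier result that we know of is in \cite[Section 3.1]{H26}. It covers weighted $p$-Laplacians and unbounded sets, which we do not consider. The exponent obtained there is unspecified and strictly smaller than $\beta$, as in the parabolic version \cite{H26p}. Consequently, the solvability criteria in \cite{H23,H26} do not match the two exponents, whereas Corollary \ref{cor:main}(ii) does.

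The paper \cite{H26} also shows that $\beta=\abd$ fails for the Laplacian in a plane sector. By Theorem \ref{thm:main}, this failure is universal. Finally, \cite{H26} derives \eqref{eq:CDC} from a boundary estimate that scales with the depth of $\spt\nu$. Example \ref{ex:annuli} shows that H\"older solvability alone does not imply \eqref{eq:CDC}.

For the Laplacian, Seo \cite{Se} obtained weighted estimates from superharmonic functions comparable to powers of $\delta$, and these are close to (a) $\Rightarrow$ (c). The main new points here are the quasilinear case, the converse, and Theorem \ref{thm:general}. An analogous endpoint equivalence for interior gradient estimates of the $p$-Laplacian appears in \cite{Gap}.

We leave three questions open. We do not know whether \eqref{eq:U} is needed to deduce $\beta<\ain$ from (c). We do not treat the endpoint $s=\sigma(\beta)$ in Theorem \ref{thm:general}. We also give no purely geometric description of the condition $\sigma(\beta)>0$.

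\subsection*{Organization of the paper}
Section \ref{sec:pre} collects standard facts. Section \ref{sec:barrier} contains the boundary estimate, and Section \ref{sec:existence} derives the existence part of Theorem \ref{thm:main} from it. The converse is proved in Section \ref{sec:necessity}, and Theorem \ref{thm:general} in Section \ref{sec:general}. Section \ref{sec:examples} gives examples.

\subsection*{Notation}
Condition \eqref{eq:structure} is always in force; \eqref{eq:U} is assumed only where stated.
\begin{itemize}
\item $[u]_\beta:=\sup_{x\ne y}|u(x)-u(y)|/|x-y|^\beta$, taken over the domain of $u$.
\item $\inrad(\Omega):=\sup_\Omega\delta$, and $|E|$ is the Lebesgue measure of $E$.
\item $B_r:=B(0,r)$, and $tB:=B(x,tR)$ for $B=B(x,R)$.
\end{itemize}
An inequality such as $h\le0$ on a part of the boundary refers to the upper limit of $h$ at each point of that part. The letters $C$ and $c$ denote positive constants that may change from line to line.

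\section{Preliminaries}\label{sec:pre}

Let $U\subset\Omega$ be open. The statement $\Lo u\le\nu$ in $U$ means that $u\in W^{1,p}_{\loc}(U)\cap C(U)$ and
\[
\int\A(x,\nabla u)\cdot\nabla\varphi\,dx\le\int\varphi\,d\nu
\]
for all nonnegative $\varphi\in C_c^\infty(U)$. The relations $\ge$ and $=$ are defined in the same way. By mollification, any nonnegative $\varphi\in W^{1,p}(U)\cap C_c(U)$ may be used as a test function.

Testing with $(u-v-\epsilon)_+$ gives the \emph{comparison principle}: if $\Lo u\le\nu\le\Lo v$ in $U$ and $u-v\le0$ on $\partial U$, then $u\le v$ in $U$. Hence solutions to \eqref{eq:DE} are unique. We write $u_\nu$ for the solution with $g=0$, when it exists.

The change $u\mapsto R^{-\beta}u(x_0+R\,\cdot)$ preserves the structure constants, the exponents $\ain$ and $\abd$, and the quantities $[u]_\beta$ and $\|\Lo u\|_\beta$. Also, $\|\cdot\|_\beta^{p-1}$ is a complete norm on $\M_\beta$, and
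\begin{equation}\label{eq:nest}
\|\nu\|_s\le\inrad(\Omega)^{\beta-s}\|\nu\|_\beta\qquad(0<s\le\beta).
\end{equation}

For the following local estimates, see \cite{RZ,Li93}, \cite[Section 3.1]{MZ} and \cite[Chapter 3]{HKM}.

\begin{lemma}\label{lem:standard}
Let $\nu\in\M_\beta$, let $B=B(x,R)$ with $R\le\delta(x)/4$, and put $k=\|\nu\|_\beta R^\beta$. There are positive constants $C$, $\alpha_0$ and $q_0$, depending only on $n$, $p$, $L$ and $\beta$, with the following properties.
\begin{enumerate}
\item[(i)] If $\Lo u\le|\nu|$ in $2B$, then $\sup_Bu\le C(\fint_{2B}u_+^p\,dx)^{1/p}+Ck$.
\item[(ii)] If $\Lo u=\nu$ and $u\ge0$ in $2B$, then $\sup_Bu\le C(\inf_Bu+k)$.
\item[(iii)] If $\Lo u=\nu$ in $2B$ and $0<\theta\le1$, then
\[
\theta^{-\alpha_0}\osc_{\theta B}u+R\Big(\fint_B|\nabla u|^p\,dx\Big)^{1/p}\le C\big(\osc_{2B}u+k\big).
\]
\item[(iv)] If $\Lo v\ge0$ and $v\ge0$ in $2B$, then $(\fint_Bv^{q_0}\,dx)^{1/q_0}\le C\inf_Bv$.
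\end{enumerate}
\end{lemma}

For $p>n$, these estimates follow directly from Morrey's embedding and the Caccioppoli inequalities for $u_+$, $\log(u+k)$ and $u$. In that case they hold for any ball with $2B\subset\Omega$ and any finite measure, with
\begin{equation}\label{eq:k}
k=\left(R^{p-n}|\nu|(2B)\right)^{1/(p-1)}.
\end{equation}

We construct solutions by means of the next lemma. Part (i) combines the Hedberg--Wolff theorem (Morrey's embedding if $p>n$), the Minty--Browder theorem and Wiener's criterion. Part (ii) is the usual monotonicity argument. See \cite[Chapters 3, 6 and 21]{HKM} and \cite[Sections 2 and 4]{H23}.

\begin{lemma}\label{lem:approx}
Let $\nu\in\M_\beta$.
\begin{enumerate}
\item[(i)] Let $U\subset\Omega$ be an open set satisfying \eqref{eq:CDC}, let $\nu$ have compact support in $U$, and let $g$ be Lipschitz on $\R^n$. Then $\nu\in(W_0^{1,p}(\Omega))^*$, and there is $u\in(g+W^{1,p}_0(U))\cap C(\cl U)$ with $\Lo u=\nu$ in $U$ and $u=g$ on $\partial U$.
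\item[(ii)] Suppose that, in each open $U\Subset\Omega$, we have $\Lo u_j=\nu$ for large $j$ and the $u_j$ are uniformly bounded. Then a subsequence converges locally uniformly to a solution of $\Lo u=\nu$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:super}
Let $B=B(x,r)$ with $2B\subset\Omega$, and let $v>0$ and $\Lo v\ge\nu\ge0$ in $2B$. Then
\begin{equation}\label{eq:growth}
\nu(B)+\int_B\frac{|\nabla v|^p}{v}\,dx\le Cr^{n-p}\big(\osc_{2B}v\big)^{p-1}.
\end{equation}
If $r=\delta(x)/4$ and $\nu\ge\mu_\beta$ on $B$, then $v\ge c\,\delta(x)^\beta$ on $B$. The last assertion also holds for $v\ge0$.
\end{lemma}

\begin{proof}
Testing with $\zeta^pv^{1-p}$, where $\zeta$ is a cutoff function, we get
\begin{equation}\label{eq:log}
\int_Bv^{1-p}\,d\nu+\int_B|\nabla\log v|^p\,dx\le Cr^{n-p}.
\end{equation}
Apply this to $W=v-t\inf_{2B}v$ with $0<t<1$. Since $|\nabla v|^p/v\le W^{p-1}|\nabla\log W|^p$, the left-hand side of \eqref{eq:growth} is at most $Cr^{n-p}(\sup_{2B}W)^{p-1}$. Letting $t\to1$ proves \eqref{eq:growth}.

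In the second case, \eqref{eq:log} gives $\fint_B(r^\beta/v)^{p-1}dx\le C$. Hence $v\ge cr^\beta$ on half of $B$, and Lemma \ref{lem:standard}(iv) applies. If $v\ge0$, consider $v+\epsilon$.
\end{proof}

Extend $\A$ by $|z|^{p-2}z$ outside $\Omega$. Let $U$ be a bounded open set satisfying \eqref{eq:CDC}, and let $K\subset U$ be a compact union of closed balls of a fixed radius. The \emph{potential} of $K$ in $U$ is the function $\phi\in W_0^{1,p}(U)\cap C(\cl U)$ with $\phi=1$ on $K$, $\phi=0$ on $\partial U$ and $\Lo\phi=0$ in $U\setminus K$. It satisfies $0\le\phi\le1$, $\Lo\phi\ge0$ in $U$, and $\int|\nabla\phi|^p\,dx\le L^p\capacity_p(K,U)$. The next fact is known in various forms \cite{An,Ai,AS}.

\begin{lemma}\label{lem:CDC}
We have $\abd>0$ if and only if \eqref{eq:CDC} holds.
\end{lemma}

\begin{proof}
Let $B$ be centered on $\partial\Omega$. For small $\epsilon$, let $K$ be the closed $\epsilon$-neighborhood of $\cl B\setminus\Omega$, and let $\phi$ be its potential in $2B$.

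If $\abd>0$, then \eqref{eq:bd} for $h=1-\phi$ gives $\phi\ge1/2$ on $\theta B$ with a fixed $\theta$. Thus $\capacity_p(\theta\cl B,2B)\le(2L)^p\capacity_p(K,2B)$, and \eqref{eq:CDC} follows as $\epsilon\to0$.

If \eqref{eq:CDC} holds, Maz'ya's estimate \cite[Chapter 6]{HKM} gives $\phi\ge c(n,p,L,\gamma)$ on $B$. Let $h$ be as in \eqref{eq:bd} for the ball $3B$, and let $\tau>0$. For small $\epsilon$ we have $h\le\tau$ on $K\cap\Omega$, so $h\le\tau+1-\phi$ in $\Omega\cap2B$ by comparison. Hence $h\le1-c$ in $\Omega\cap B$, and iteration gives \eqref{eq:bd} with some $\alpha>0$.
\end{proof}

\section{Barriers and boundary estimates}\label{sec:barrier}

This section is devoted to Theorem \ref{thm:boundary}, which uses the following notion.

\begin{definition}
A \emph{barrier family of order $\alpha$} is a family $\{z_R\}_{R>0}$ such that, for some constant $C_0$ and all $R$,
\[
\Lo z_R\ge0\ \text{ and }\ 0\le z_R\le C_0(\delta/R)^\alpha\ \text{ in }\Omega,\qquad z_R\ge1\ \text{ on }\{x\in\Omega:\delta(x)\ge R\}.
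\]
\end{definition}

\begin{theorem}\label{thm:boundary}
For $0<\beta<1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\beta<\abd$.
\item[(ii)] There is a barrier family of some order $\alpha>\beta$.
\item[(iii)] There are $0<\theta<1$ and $C$ with the following property. Let $B=B(\xi,R)$ with $\xi\in\partial\Omega$, let $0\le\nu\in\M_\beta$, and let $H\ge0$. If $\Lo u\le\nu$ and $u\le H$ in $\Omega\cap B$, and $u\le0$ on $\partial\Omega\cap B$, then
\begin{equation}\label{eq:decay}
\sup_{\Omega\cap\theta B}u\le\tfrac12\theta^\beta H+C\|\nu\|_\beta R^\beta.
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The first is used again in Sections \ref{sec:existence} and \ref{sec:necessity}.

\begin{lemma}\label{lem:difference}
Let $0\le u,v\le1$, $\Lo u\le\nu$ and $\Lo v\ge0$ in an open set $U$. For $0<\epsilon\le1/2$, put
\begin{gather*}
\tilde u=u-\epsilon u(1-u),\qquad\tilde v=v+\epsilon v(1-v),\qquad f=\tilde u-\tilde v,\\
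X=\A(x,\nabla\tilde u)-\A(x,\nabla\tilde v),\qquad G=|\nabla\tilde u|+|\nabla\tilde v|.
\end{gather*}
Then $u-v-\epsilon/2\le f\le u-v$, and every test function $\varphi\geq0$ satisfies
\begin{equation}\label{eq:difference}
\int X\cdot\nabla\varphi\,dx+c\epsilon\int G^p\varphi\,dx\le\int b\varphi\,d\nu,
\end{equation}
where $c=c(p)$ and $b=(1-\epsilon+2\epsilon u)^{p-1}\in[2^{1-p},2^{p-1}]$.

Suppose further that $\nu\ge0$, that $0\le\zeta\le1$ is Lipschitz, and that $\spt\zeta\cap\{f\ge k\}$ is a compact subset of $U$. Then, with $C=C(p,L)$,
\begin{equation}\label{eq:cacc}
\int_{\{f>k\}}\zeta^p|\nabla f|^p\,dx\le C\epsilon^{-p}\Big(\int_{\{f>k\}}|\nabla\zeta|^p\,dx+\nu(U)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $f$ follow from $0\le t(1-t)\le1/4$. By homogeneity, $b\A(x,\nabla u)=\A(x,\nabla\tilde u)$. Moreover, $\A(x,\nabla u)\cdot\nabla b\ge c\epsilon|\nabla\tilde u|^p$. Testing $\Lo u\le\nu$ with $b\varphi$ therefore gives
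\[
\int\A(x,\nabla\tilde u)\cdot\nabla\varphi\,dx+c\epsilon\int|\nabla\tilde u|^p\varphi\,dx\le\int b\varphi\,d\nu.
\]
Likewise, testing $\Lo v\ge0$ with $(1+\epsilon-2\epsilon v)^{p-1}\varphi$ gives
\[
\int\A(x,\nabla\tilde v)\cdot\nabla\varphi\,dx-c\epsilon\int|\nabla\tilde v|^p\varphi\,dx\ge0.
\]
Subtraction proves \eqref{eq:difference}.

Now take $\varphi=\zeta^pT_j$ with $T_j=\min\{j(f-k)_+,1\}$. Since $X\cdot\nabla f\ge0$ and $|X|\le2LG^{p-1}$,
\[
c\epsilon\int\zeta^pG^pT_j\,dx\le2pL\int(\zeta G)^{p-1}|\nabla\zeta|T_j\,dx+2^{p-1}\nu(U).
\]
Use Young's inequality and $|\nabla f|\le G$, and let $j\to\infty$. This gives \eqref{eq:cacc}.
\end{proof}

\begin{lemma}\label{lem:improve}
Suppose that there is a barrier family of order $\alpha>\beta$. For each $0<\kappa<1$, there are $\Lambda\ge1$ and $\eta>0$ with the following property. Let $x_0\in\Omega$, $A>0$ and $\nu\ge0$ with $\|\nu\|_\beta\le\eta A$. If
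\[
\Lo u\le\nu\quad\text{and}\quad u\le A\delta^\beta\quad\text{in }\Omega\cap B(x_0,\Lambda\delta(x_0)),
\]
then $u(x_0)\le\kappa A\delta(x_0)^\beta$.
\end{lemma}

\begin{proof}
Choose $0<\theta<1/2$ with $C_0(2\theta)^\alpha\le\kappa\theta^\beta/4$, and put $\epsilon=\kappa\theta^\beta/12$ and $a=\epsilon^{1/\beta}$. By scaling, we may assume that $A=1$, $x_0=0$ and $\delta(0)=\theta$. We will choose $K:=\Lambda\theta\ge1$ large. The constants below do not depend on $K$ or $\eta$.

Let $v=z_1+\epsilon$ and
\[
U=\{x\in\Omega\cap B_K:\delta(x)<1,\ u(x)>v(x)\}.
\]
In $U$ we have $\epsilon\le v<u\le\delta^\beta<1$, and so $\delta>a$. Where $\delta=1$, we have $u\le1<v$. It follows that $u=v$ on $\partial U\cap B_K$. Define $f$ on $U$ as in Lemma \ref{lem:difference}. Then $\{f\ge k\}\cap\cl B_r$ is a compact subset of $U$ for $k>0$ and $r<K$. Covering $U$ by balls of radius $a/4$ centered in $U$, we also get $\nu(U)\le CK^n\eta^{p-1}$.

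Every $\psi\in W^{1,p}(\R^n)$ supported in $U$ satisfies
\begin{equation}\label{eq:poincare}
\int|\psi|^p\,dx\le C\int|\nabla\psi|^p\,dx.
\end{equation}
Indeed, if a unit ball $B$ meets $U$, then $3B$ contains a ball of radius $a$ centered on $\partial\Omega$, on which $\psi=0$. Hence \eqref{eq:poincare} holds on $3B$, and we sum over a covering with bounded overlap.

For $0\le i\le n$, put
\[
k_i=\frac{i+1}{n+1}\,\epsilon,\qquad r_i=\Big(1-\frac{i+1}{2n+2}\Big)K,\qquad m_i=|\{f>k_i\}\cap B_{r_i}|.
\]
For $i<n$, take a cutoff function $\zeta$ supported in $B_{r_i}$ with $\zeta=1$ on $B_{r_{i+1}}$ and $|\nabla\zeta|\le C/K$. Apply \eqref{eq:poincare} to $\zeta(f-k_i)_+$, and use \eqref{eq:cacc} and $f\le1$. We obtain $m_{i+1}\le C(K^{-p}m_i+\nu(U))$. Since $m_0\le CK^n$,
\[
m_n=|\{f>\epsilon\}\cap B_{K/2}|\le C\big(K^{n-np}+K^n\eta^{p-1}\big).
\]

In $B_{\theta/2}$ we have $\delta<2\theta<1$, and hence $v+2\epsilon\le\kappa\theta^\beta/2$. A point of this ball at which $u>\kappa\theta^\beta/2$ therefore lies in $U$ and satisfies $f>\epsilon$. Since $u\le1$ in $B_{\theta/2}$, Lemma \ref{lem:standard}(i) gives
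\[
u(0)\le\kappa\theta^\beta/2+Cm_n^{1/p}+C\eta.
\]
The right-hand side is at most $\kappa\theta^\beta$ if we take first $K$ large and then $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
(i) $\Rightarrow$ (ii). Fix $\beta<\alpha<\abd$. By Lemma \ref{lem:CDC}, \eqref{eq:CDC} holds. Let $K$ be the closed $R/2$-neighborhood of $\{x\in\Omega:\delta(x)\ge R\}$, and let $z_R$ be its potential in $\Omega$ (zero if $K$ is empty). Then $\Lo z_R=0$ where $\delta<R/2$. Applying \eqref{eq:bd} in balls of radius $R/2$ gives $z_R\le C(\delta/R)^\alpha$ there. Elsewhere this bound follows from $z_R\le1$.

(ii) $\Rightarrow$ (iii). We may assume that $B=B_1$. Put $d(x)=1/2-|x|$. For $\tau>0$, the number
\[
S=\sup_{\Omega\cap B_{1/2}}(u-\tau)_+\,(d/\delta)^\beta
\]
is finite, because $\{u>\tau\}\cap B_{1/2}$ has positive distance from $\partial\Omega$. Suppose that $S>0$, and take $x_0$ at which the function under the supremum exceeds $S/2$. Let $\Lambda$ and $\eta$ be given by Lemma \ref{lem:improve} for $\kappa=1/4$.

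If $d(x_0)\le2\Lambda\delta(x_0)$, then $S\le CH$. Otherwise, $d\ge d(x_0)/2$ on $B(x_0,\Lambda\delta(x_0))$. With $A=2Sd(x_0)^{-\beta}$, we then have $u-\tau\le A\delta^\beta$ on the part of this ball in $\Omega$, while $u(x_0)-\tau>A\delta(x_0)^\beta/4$. Lemma \ref{lem:improve} forces $\eta A<\|\nu\|_\beta$, so $S\le C\|\nu\|_\beta$. Letting $\tau\to0$, we find $C_1\ge1$ such that
\[
u\le C_1(H+\|\nu\|_\beta)\,\delta^\beta\quad\text{in }\Omega\cap B_{1/4}.
\]

Let $\Lambda'$ and $\eta'$ be given by Lemma \ref{lem:improve} for $\kappa=1/(2C_1)$, and put $\theta=1/(4\Lambda'+4)$. The lemma applies at every point of $\Omega\cap B_\theta$, with any $A>C_1(H+\|\nu\|_\beta)+\|\nu\|_\beta/\eta'$. This yields \eqref{eq:decay}.

(iii) $\Rightarrow$ (i). For $h$ as in \eqref{eq:bd}, iteration of \eqref{eq:decay} with $\nu=0$ gives $h\le2^{-j}\theta^{j\beta}$ in $\Omega\cap\theta^jB$. Hence \eqref{eq:bd} holds with an exponent larger than $\beta$.
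\end{proof}

\section{Existence of solutions with the optimal exponent}\label{sec:existence}

We now prove the sufficiency part of Theorem \ref{thm:main}, without using \eqref{eq:U}.

\begin{theorem}\label{thm:existence}
If $0<\beta<\alpha<\alpha_*$, then statement \textup{(b)} of Theorem \ref{thm:main} holds. The constant depends only on $n$, $p$, $L$, $\alpha$, $\beta$ and the constants in \eqref{eq:in} and \eqref{eq:bd}.
\end{theorem}

We need the interior estimate of \cite{KZ} for signed measures. Lemma \ref{lem:difference} gives a short proof.

\begin{lemma}\label{lem:interior}
Let $0<\beta<\ain$ and $\nu\in\M_\beta$, and let $\Lo u=\nu$ in $\Omega$. If $B=B(x,R)$ with $R\le\delta(x)/2$, then
\[
\osc_{tB}u\le Ct^\beta\big(\osc_Bu+\|\nu\|_\beta R^\beta\big)\qquad(0<t<1).
\]
\end{lemma}

\begin{proof}
By iteration, it suffices to find $\theta,\eta\in(0,1)$ such that $\osc_Bu\le AR^\beta$ and $\|\nu\|_\beta\le\eta A$ imply $\osc_{\theta B}u\le A(\theta R)^\beta$. We may assume that $A=R=1$ and $0\le u\le1$ in $B$. Let $h\in C(\cl B)$ solve $\Lo h=0$ in $B$ with $h=u$ on $\partial B$. By \eqref{eq:in}, there is a fixed $\theta\le1/4$ with $\osc_{\theta B}h\le\theta^\beta/2$.

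Put $\epsilon=\theta^\beta/12$, and use \eqref{eq:cacc} in $B$ with $v=h$, $\zeta=1$, $k=\epsilon$ and the measure $|\nu|$. Together with Poincar\'e's inequality, this gives $|\{u-h>2\epsilon\}|\le C\eta^{p-1}$. By Lemma \ref{lem:standard}(iii), $u-h$ has a fixed modulus of continuity at the points of $\frac14B$. Hence $u-h\le3\epsilon$ in $\frac14B$ if $\eta$ is small. The same argument applies to $1-u$ and $1-h$. Therefore $\osc_{\theta B}u\le\theta^\beta/2+6\epsilon=\theta^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We first prove \eqref{eq:main} for a given solution $u\in C(\cl\Omega)$. Put $D=\|\nu\|_\beta+[g]_\beta$. Fix $\xi\in\partial\Omega$, and let $m(R)$ be the supremum of $|u-g(\xi)|$ over $\Omega\cap B(\xi,R)$. Applying \eqref{eq:decay} to $\pm(u-g(\xi))-[g]_\beta R^\beta$ and $|\nu|$, we get
\[
m(\theta R)\le\tfrac12\theta^\beta m(R)+CDR^\beta\qquad(R>0).
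\]
For each $r>0$, the finite number $S=\sup_{R\ge r}R^{-\beta}m(R)$ thus satisfies $S\le S/2+CD$. Consequently,
\begin{equation}\label{eq:pointwise}
|u(x)-g(\xi)|\le CD|x-\xi|^\beta\qquad(x\in\Omega,\ \xi\in\partial\Omega).
\end{equation}

Let $x,y\in\Omega$, and let $\xi$ be a boundary point nearest to $x$. If $|x-y|\ge\delta(x)/2$, both points lie within $3|x-y|$ of $\xi$, and \eqref{eq:pointwise} gives $|u(x)-u(y)|\le CD|x-y|^\beta$. Otherwise, the same bound follows from Lemma \ref{lem:interior} in $B(x,\delta(x)/2)$, where $\osc u\le CD\delta(x)^\beta$ by \eqref{eq:pointwise}. This proves \eqref{eq:main}.

For existence, extend $g$ to $\R^n$ with the same seminorm, and let $g_j$ be mollifications converging uniformly to $g$. Let $\nu_j$ be the restriction of $\nu$ to $\{\delta\ge1/j\}$. By Lemmas \ref{lem:CDC} and \ref{lem:approx}(i), problem \eqref{eq:DE} with data $\nu_j$ and $g_j$ has a solution $u_j$, and $[u_j]_\beta\le CD$. A subsequence converges uniformly on $\cl\Omega$. Its limit solves \eqref{eq:DE} by Lemma \ref{lem:approx}(ii).
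\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Lemma \ref{lem:standard}(iii) gives $\ain>0$, so the first assertion is Lemma \ref{lem:CDC}. Part (i) follows from Theorem \ref{thm:existence} and \eqref{eq:nest}. For (ii), it remains to note that \eqref{eq:growth}, applied to $u+1$, gives $\|\nu\|_\beta\le C[u]_\beta$.
\end{proof}

\begin{remark}
Homogeneity is not listed among the assumptions of \cite{H23}. If it is dropped, a given solution $u$ still solves a homogeneous equation with the same right-hand side. Indeed, where $\nabla u\ne0$, put
\[
e=\frac{\nabla u}{|\nabla u|},\qquad a=\frac{\A(x,\nabla u)}{|\nabla u|^{p-1}},\qquad Q=I-e\otimes e+(a\cdot e)^{2/p-2}\,a\otimes a,
\]
and put $Q=I$ elsewhere. Then $Q$ is uniformly elliptic with constants depending only on $p$ and $L$, and $(Q\nabla u\cdot\nabla u)^{(p-2)/2}Q\nabla u=\A(x,\nabla u)$. Hence the solution in \cite[Theorem 1.1]{H23} satisfies the estimate of Corollary \ref{cor:main}(i) with $\beta_1=\min\{\beta,\alpha\}$, where $\alpha=\alpha(n,p,L,\gamma)>0$.
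\end{remark}

\section{Necessity of the bound on the exponent}\label{sec:necessity}

The following result, together with Theorem \ref{thm:existence}, completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:necessity}
Let $0<\beta<1$, and consider the property
\begin{equation}\label{eq:H}
u_\nu\text{ exists and }[u_\nu]_\beta\le N\|\nu\|_\beta,
\end{equation}
where $N$ is a fixed constant.
\begin{enumerate}
\item[(i)] If \eqref{eq:H} holds for all nonnegative $\nu\in\M_\beta$, then $\beta<\abd$.
\item[(ii)] If \eqref{eq:H} holds for all $\nu\in\M_\beta$ and $\A$ satisfies \eqref{eq:U}, then $\beta<\ain$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:necessity}\textup{(i)}]
Fix $R>0$, and let $E$ be the union of the balls $B(x,\delta(x)/4)$ with $x\in\Omega$ and $\delta(x)\ge R$. Put
\[
\nu=R^{-\beta(p-1)}\mathbf 1_E\,\mu_\beta,\qquad z=u_\nu.
\]
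Then $\|\nu\|_\beta\le CR^{-\beta}$ and $z\ge0$. By Lemma \ref{lem:super}, $z\ge c_0$ on $E$, where $c_0\in(0,1)$ does not depend on $R$.

For $1/2\le q<1$ and $\tau>0$, the function $Y=(z+\tau)^q$ belongs to $C^\beta(\cl\Omega)$. Testing the equation of $z$ with $(q(z+\tau)^{q-1})^{p-1}\varphi$, we find that
\[
\Lo Y=\big(q(z+\tau)^{q-1}\big)^{p-1}\nu+(p-1)\frac{1-q}{q}\,\frac{\A(x,\nabla Y)\cdot\nabla Y}{Y}\,dx\ge0.
\]
The first term is at most $c_0^{1-p}\nu$, and the second is estimated by \eqref{eq:growth}. Thus
\[
\|\Lo Y\|_\beta^{p-1}\le CR^{-\beta(p-1)}+C(1-q)[Y]_\beta^{p-1}<\infty,
\]
with $C$ independent of $q$, $\tau$ and $R$. By uniqueness, $Y-\tau^q=u_{\Lo Y}$, so $[Y]_\beta\le N\|\Lo Y\|_\beta$. Fix $q$ such that $CN^{p-1}(1-q)\le1/2$. Then $[Y]_\beta\le CR^{-\beta}$.

Letting $\tau\to0$, we obtain $z^q\le C(\delta/R)^\beta$. The functions $z/c_0$ therefore form a barrier family of order $\beta/q>\beta$, and Theorem \ref{thm:boundary} gives $\beta<\abd$.
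\end{proof}

Part (ii) needs two lemmas. The first is a quantitative strong comparison principle. It is the only place where \eqref{eq:U} is used.

\begin{lemma}\label{lem:strong}
Assume \eqref{eq:U}, and let $0<\kappa\le1$. The following holds for all $0<\epsilon\le\epsilon_0(n,p,L,L',\kappa)$. Let $0\le u,v\le1$, $\Lo v=0$ and $\Lo u=F\,dx$ in $B_1$, where $|F|\le1$. If $u-v\le4\epsilon$ in $B_1$ and $F\le-\kappa$ on $\{u-v>\epsilon\}$, then $u(0)-v(0)\le2\epsilon$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:difference} and put $\psi=(f-\epsilon)_+\le3\epsilon$. By Lemma \ref{lem:standard}(iii), the $C^{\alpha_0}$ seminorm of $\psi$ and the $L^1$ norm of $X$ on $B_{1/2}$ are bounded by structural constants. Put $a=1/(p+p')$, and fix $m$ with $a(m-1)>1+n/\alpha_0$. Let $\zeta$ be a cutoff function supported in $B_{1/2}$, with $\zeta=1$ on $B_{1/4}$ and $|\nabla\zeta|\le8$.

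Since $F\le-\kappa$ where $\psi>0$, inequality \eqref{eq:difference} with $\varphi=\zeta^m\psi$ gives, for some $c_1=c_1(p)$,
\begin{equation}\label{eq:strong1}
\int_{\{\psi>0\}}\zeta^m\big(X\cdot\nabla f+2c_1\psi(\epsilon G^p+\kappa)\big)\,dx\le8m\int\zeta^{m-1}\psi|X|\,dx.
\end{equation}
Let $\Lambda=8m\epsilon^{-a}$. We claim that, for small $\epsilon$,
\begin{equation}\label{eq:strong2}
\Lambda\psi|X|\le X\cdot\nabla f+c_1\psi(\epsilon G^p+\kappa)\quad\text{a.e.}
\end{equation}
This is clear where $2L\Lambda G^{p-1}\le c_1\kappa$. Elsewhere, \eqref{eq:U} and Young's inequality give
\[
\Lambda\psi|X|\le X\cdot\nabla f+\tfrac14L'\Lambda^2\psi^2G^{p-2}\le X\cdot\nabla f+L'\psi\,\epsilon\Lambda^2G^{p-2}.
\]
This proves \eqref{eq:strong2} where $c_1G^2\ge L'\Lambda^2$. At the remaining points, $C^{-1}\Lambda^{-1/(p-1)}\le G\le C\Lambda$, with $C$ independent of $\epsilon$. There $\epsilon\Lambda^2G^{p-2}\le C\epsilon\Lambda^{\max\{p,p'\}}$, which tends to zero with $\epsilon$. The claim follows.

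On $\{\zeta\ge\epsilon^a\}$ we have $8m\zeta^{m-1}\le\Lambda\zeta^m$. By \eqref{eq:strong2}, this part of the right-hand side of \eqref{eq:strong1} is absorbed by the left-hand side. What remains is
\[
c_1\kappa\int_{B_{1/4}}\psi\,dx\le C\epsilon^{a(m-1)}.
\]
If $u(0)-v(0)>2\epsilon$, then $\psi(0)>\epsilon/2$, and H\"older continuity gives $\int_{B_{1/4}}\psi\,dx\ge c\epsilon^{1+n/\alpha_0}$. By the choice of $m$, this is impossible for small $\epsilon$.
\end{proof}

The second lemma is needed only for $p>n$. H\"older continuity with the exponent $(p-n)/(p-1)$ itself was proved by Baroni \cite{Ba}, even for measure data.

\begin{lemma}\label{lem:largep}
If $p>n$, then $\ain>(p-n)/(p-1)$.
\end{lemma}

\begin{proof}
Let $h$ be bounded with $\Lo h=0$ in $B_1$ and $h(0)=0$. Put $\mu=-\Lo h_+\ge0$ and $m(r)=\sup_{B_r}h_+$. By \eqref{eq:growth}, applied to a constant minus $h_+$, we have $\mu(B_r)\le Cr^{n-p}m(2r)^{p-1}$ for $r\le1/2$.

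Let $r\le1/6$. By the maximum principle, $h_+$ attains the value $m(2r)$ on $\partial B_{2r}$, and it also vanishes somewhere on this sphere. Apply Lemma \ref{lem:standard}(ii), with \eqref{eq:k}, along a chain of balls of radius $r/2$ centered on the sphere. This gives
\[
m(2r)^{p-1}\le Cr^{p-n}\mu(B_{3r}\setminus B_r).
\]
Hence $\mu(B_r)\le C\mu(B_{3r}\setminus B_r)$, that is, $\mu(B_r)\le\frac{C}{C+1}\mu(B_{3r})$. By iteration, $\mu(B_{3r})\le Cr^s\mu(B_{1/2})$ for some $s>0$. It follows that $m(2r)^{p-1}\le Cr^{p-n+s}m(1)^{p-1}$. The same argument applies to $-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessity}\textup{(ii)}]
Suppose that $\ain\le\beta$. Then $n-p+\beta(p-1)>0$; for $p>n$ this follows from Lemma \ref{lem:largep}. Put $\rho(x)=\max\{|x|,1\}$. For every ball of radius $r$,
\[
\int_{B(x,r)}\rho^{\beta(p-1)-p}\,dy\le\int_{B_r}|y|^{\beta(p-1)-p}\,dy=C_2r^{n-p+\beta(p-1)}.
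\]
We fix $0<\kappa\le1$, then $0<\epsilon\le1/20$, and then $K\ge2$, such that
\[
2N(C_2\kappa)^{1/(p-1)}<\tfrac12,\qquad\epsilon\le\epsilon_0(n,p,L,L',26^{1-p}4^{-p}\kappa),\qquad\eta:=\frac1{\log K}\le\frac{\epsilon}{24}.
\]

\emph{Step 1: a slowly decaying solution.} Estimate \eqref{eq:in} fails for the exponent $\beta+\eta$. So there are a bounded solution of $\Lo h=0$ in a ball $B(x_0,R)\subset\Omega$ and a radius $r_1<R$ such that the function $\Phi(r)=r^{-\beta-\eta}\osc_{B(x_0,r)}h$ satisfies $\Phi(r_1)>(2K)^{\beta+\eta}\Phi(R)$. The maximum of $\Phi$ on $[r_1,R]$ is then attained at some $r_0<R/(2K)$.

Property \eqref{eq:H} is invariant under scaling. We may therefore assume that $x_0=0$, $r_0=1$ and $h(0)=0$, and that
\[
\cl B_{2K}\subset\Omega,\qquad\osc_{B_1}h=1,\qquad|h|\le\rho^{\beta+\eta}\le8\rho^\beta\quad\text{in }B_{2K}.
\]
Let $\chi=(1-\eta\log\rho)_+$ and $V=\chi h$. Then $V=h$ in $B_1$ and $V=0$ outside $B_K$. For $x\in\cl B_K$ and $P=\rho(x)^\beta$, we have
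\begin{equation}\label{eq:frozen}
\tfrac12\le\frac{\rho}{\rho(x)}\le\tfrac32,\qquad|h|\le12P,\qquad|V-\chi(x)h|\le\frac{\epsilon P}2\qquad\text{in }B(x,\rho(x)/2).
\end{equation}

\emph{Step 2: an equation with feedback.} Let $T(s)=\max\{-1,\min\{s,1\}\}$. For $0\le t\le1$, the Minty--Browder theorem gives $u_t\in W_0^{1,p}(\Omega)$ such that
\[
\Lo u_t=\kappa\rho^{\beta(p-1)-p}\,T\Big(\frac{tV-u_t}{\epsilon\rho^\beta}\Big)dx=:\nu_t.
\]
The measure $\nu_t$ has bounded density, and $\|\nu_t\|_\beta^{p-1}\le C_2\kappa$. Testing with $(\pm u_{\nu_t}-\tau)_+$ and letting $\tau\to0$ shows that $u_{\nu_t}\in W^{1,p}_0(\Omega)$. Hence $u_t=u_{\nu_t}$, and \eqref{eq:H} yields
\begin{equation}\label{eq:small}
\osc_{B_1}u_1\le2N(C_2\kappa)^{1/(p-1)}<\tfrac12.
\end{equation}

On the open set where $u_t-u_s>|t-s|\max|V|$, we have $\nu_t\le\nu_s$. By comparison, this set is empty. For the same reason $u_0=0$. Thus
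\[
e(t):=\max_{\cl\Omega}\rho^{-\beta}|u_t-tV|
\]
is continuous, and $e(0)=0$. Outside $B_K$, the signs of $u_t$ and $\nu_t$ are opposite, so comparison gives $|u_t|\le\max_{\partial B_K}|u_t|$ there. The maximum defining $e(t)$ is therefore attained in $\cl B_K$.

\emph{Step 3: the solution follows $V$.} Suppose that $e(t)=5\epsilon$ for some $t$, and let the maximum be attained at $x\in\cl B_K$. After a change of sign, we may assume that $u_t(x)>tV(x)$. Put $v=t\chi(x)h$, so that $\Lo v=0$ and $u_t(x)-v(x)=5\epsilon P$. By \eqref{eq:frozen}, in $B(x,\rho(x)/2)$ we have
\[
|u_t|,|v|\le13P,\qquad u_t-v\le8\epsilon P.
\]
Where $u_t-v>2\epsilon P$ in this ball, we have $u_t-tV>\frac32\epsilon P\ge\epsilon\rho^\beta$, and the factor $T$ equals $-1$.

For $y\in B_1$, define
\[
\hat u(y)=\frac12+\frac{u_t(x+\rho(x)y/2)}{26P},
\]
and define $\hat v$ in the same way. The right-hand side of the equation of $\hat u$ is $26^{1-p}2^{-p}\kappa(\rho/\rho(x))^{\beta(p-1)-p}\,T$. Hence Lemma \ref{lem:strong} applies with the parameters $26^{1-p}4^{-p}\kappa$ and $\epsilon/13$. It gives $u_t(x)-v(x)\le4\epsilon P$, which is false.

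By continuity, $e(1)<5\epsilon$. Since $V=h$ and $\rho=1$ in $B_1$, we get $\osc_{B_1}u_1\ge1-10\epsilon\ge1/2$. This contradicts \eqref{eq:small}.
\end{proof}

For linear operators and for the $p$-Laplacian, the uniform constant in \eqref{eq:H} need not be assumed.

\begin{corollary}\label{cor:qualitative}
Let $0<\beta<1$, and suppose that $\Lo$ is linear or that $\beta<\ain$. If $u_\nu$ exists and belongs to $C^\beta(\cl\Omega)$ for every nonnegative $\nu\in\M_\beta$, then $\beta<\alpha_*$.
\end{corollary}

\begin{proof}
There is a constant $C$ such that $u_\nu\le C\|\nu\|_\beta\delta^\beta$ for all $\nu\ge0$. Otherwise, we find $\nu_j\ge0$ with $\|\nu_j\|_\beta=1$ and $\sup u_{\nu_j}/\delta^\beta\ge4^j$. The measure $\nu=\sum_j2^{-j(p-1)}\nu_j$ belongs to $\M_\beta$, and $u_\nu\ge2^{-j}u_{\nu_j}$ for all $j$. This contradicts $u_\nu\in C^\beta(\cl\Omega)$.

If $\beta<\ain$, Lemma \ref{lem:interior} now gives \eqref{eq:H} for $\nu\ge0$, as in the proof of Theorem \ref{thm:existence}. If $\Lo$ is linear, the bound shows that the linear map $\nu\mapsto u_{\nu_+}-u_{\nu_-}$ from $\M_\beta$ to $C^\beta(\cl\Omega)$ has a closed graph, so \eqref{eq:H} holds for all $\nu$. In both cases Theorem \ref{thm:necessity} applies.
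\end{proof}

\section{Solvability without the capacity density condition}\label{sec:general}

In this section we prove Theorem \ref{thm:general}. A measure in $\M_\beta$ need not be dominated by a multiple of $\mu_\beta$, but its mass on each Whitney ball is. We use this on the level sets of a quotient of two solutions.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The assertion for $s>\sigma(\beta)$ follows from the definition. Let $0<s<s'<\sigma(\beta)$. After a dilation, we may assume that $\delta\le1$ in $\Omega$. Take $w$ with $\Lo w\ge\mu_\beta$ and $0\le w\le C\delta^{s'}$. Lemma \ref{lem:super} gives $w\ge c\delta^\beta$; in particular, $s<\beta$.

\emph{Step 1: compactly supported data.} Let $\nu\ge0$ have compact support, with $\|\nu\|_\beta=1$. Exhaust $\Omega$ by smooth open sets $\Omega_j\Subset\Omega$ containing $\spt\nu$, and solve $\Lo u_j=\nu$ in $\Omega_j$ with zero boundary values. Since $\nu\in(W_0^{1,p}(\Omega))^*$, the $u_j$ are bounded in $W^{1,p}_0(\Omega)$. By Lemma \ref{lem:standard}(i), they are uniformly bounded on $\spt\nu$. Comparison in $\Omega_j\setminus\spt\nu$ then gives $0\le u_j\le C_\nu w$. By Lemma \ref{lem:approx}(ii), $u=u_\nu$ exists, and
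\[
S:=\sup_\Omega u/\delta^s\in(0,\infty).
\]
We shall bound $S$ independently of $\nu$.

\emph{Step 2: level sets.} Choose $x_0$ such that $u(x_0)>Sr^s/2$, where $r=\delta(x_0)$. For $t>0$, put
\[
v=w+r^{s'},\qquad E_t=\{u>tv\}\Subset\Omega,\qquad m(t)=\mu_\beta(E_t).
\]
Test $\Lo u=\nu$ and $\Lo(tv)\ge t^{p-1}\mu_\beta$ with $\min\{j(u-tv)_+,1\}$, use monotonicity, and let $j\to\infty$. The result is
\begin{equation}\label{eq:level}
t^{p-1}m(t)\le\nu(E_t).
\end{equation}

Cover $\Omega$ with bounded overlap by balls $D_i=B(x_i,\delta(x_i)/4)$. Then $\nu(D_i)\le C\mu_\beta(D_i)$. Suppose that $y\in D_i\cap E_t$. By Lemma \ref{lem:standard}(iv), $v\le Cv(y)$ on at least half of $D_i$. By Lemma \ref{lem:standard}(ii) and $v\ge c\delta^\beta$,
\[
\inf_{D_i}u\ge u(y)/C-\delta(x_i)^\beta\ge(t/C-C)\,v(y).
\]
Hence there is a constant $A\ge2$ such that, for $t\ge A$, at least half of each $D_i$ meeting $E_t$ lies in $E_{t/A}$. Summing over these balls and using \eqref{eq:level}, we get
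\begin{equation}\label{eq:recursion}
m(t)\le Ct^{1-p}m(t/A)\qquad(t\ge A).
\end{equation}

\emph{Step 3: the bound on $S$.} Since $v(x_0)\le Cr^{s'}$, we have $x_0\in E_{t_0}$ with $t_0=cSr^{s-s'}$. Put $t_i=A^{-i}t_0$, and fix an integer $J$ with $J(p-1)(s'-s)\ge n+p$. If $t_J<A$, then $S\le C$, as desired.

Suppose that $t_J\ge A$. Half of a ball $D_i$ containing $x_0$ lies in $E_{t_1}$, so $m(t_1)\ge cr^n$. On $E_{t_{J+1}}$ we have $S\delta^s\ge u>t_{J+1}r^{s'}\ge cSr^s$. Thus $\delta\ge cr$ there, and $m(t_{J+1})\le Cr^{-p}$. Applying \eqref{eq:recursion} at $t_1,\dots,t_J$, we obtain
\[
cr^n\le C\big(Sr^{s-s'}\big)^{-J(p-1)}r^{-p}.
\]
By the choice of $J$ and $r\le1$, this again gives $S\le C$.

\emph{Step 4: general data.} Let $\nu\in\M_\beta$, and let $\nu_j$ be its restriction to $\{\delta\ge1/j\}$. Solve $\Lo u_j=\nu_j$ with zero boundary values in a smooth open set $\Omega_j\Subset\Omega$ containing $\{\delta\ge1/j\}$. By comparison, homogeneity and Step 3,
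\[
|u_j|\le u_{|\nu_j|}\le C\|\nu\|_\beta\,\delta^s.
\]
Lemma \ref{lem:approx}(ii) gives a solution $u$ with the same bound. If $s<\ain$, then \eqref{eq:nest} and Lemma \ref{lem:interior} yield $[u]_s\le C\|\nu\|_\beta$, by the argument following \eqref{eq:pointwise}. The last assertion of the theorem follows because $\ain>0$ and $\mu_\beta\in\M_\beta$.
\end{proof}

\section{Examples}\label{sec:examples}

We first compute $\alpha_*$ for some classes of domains. Suppose that $0<\alpha\le1$ and that there is a function $w$ with $\Lo w\ge0$ and $\delta^\alpha\le w\le C\delta^\alpha$. Then $\{R^{-\alpha}w\}$ is a barrier family, so $\abd\ge\alpha$ by Theorem \ref{thm:boundary}.

\begin{corollary}
Let $\Lo=-\Delta_p$, and let $\Omega$ be a bounded convex or $C^1$ domain. Then $\alpha_*=1$. In particular, let $0<\beta<1$, $g\in C^\beta(\partial\Omega)$ and $\nu\ge0$. Then \eqref{eq:DE} has a solution in $C^\beta(\cl\Omega)$ if and only if $\nu\in\M_\beta$.
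\end{corollary}

\begin{proof}
If $\Omega$ is convex, then $\delta$ is an infimum of affine functions, and hence a supersolution. If $\Omega$ is $C^1$, there is a regularized distance $d$, comparable to $\delta$, such that $c\le|\nabla d|\le C$ near $\partial\Omega$ and $\delta|D^2d|\to0$ as $\delta\to0$; see \cite{Li85}. For $0<\alpha<1$,
\[
-\Delta_pd^\alpha=\alpha^{p-1}d^{\alpha(p-1)-p}\big((1-\alpha)(p-1)|\nabla d|^p-d\,\Delta_pd\big)\ge0
\]
near $\partial\Omega$. We take for $w$ a multiple of $\min\{d^\alpha,\tau\}$ with $\tau$ small. The last assertion follows from Theorem \ref{thm:main} and \eqref{eq:growth}.
\end{proof}

\begin{example}
Let $\Lo=-\Delta_p$ with $p>n$. The function $\delta^{(p-n)/(p-1)}$ is an infimum of fundamental solutions with poles on $\partial\Omega$, and hence a supersolution. Thus $\alpha_*\ge(p-n)/(p-1)$ for every bounded open set. The fundamental solution shows that equality holds for a punctured ball.
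\end{example}

\begin{example}
Let $\Lo=-\Delta$ and $n=2$. Suppose that $\Omega$ is a polygon with largest interior angle $\omega>\pi$. Comparison with $r^\alpha\cos\alpha\vartheta$ in the sector $|\vartheta|<\omega/2$ gives \eqref{eq:bd} for $\alpha<\pi/\omega$. The same function with $\alpha=\pi/\omega$ shows that $\alpha_*=\pi/\omega$. For a bounded simply connected domain, Beurling's estimate \cite[Chapter III]{GM} gives $\alpha_*\ge1/2$, with equality for a slit disc.
\end{example}

We close with a set to which Theorem \ref{thm:general} applies although \eqref{eq:CDC} fails.

\begin{example}\label{ex:annuli}
Let $\Lo=-\Delta$, $n\ge2$ and $0<\beta<1$. Put $r_k=2^{-2^k}$ and
\[
\Omega=\bigcup_{k\ge1}\{r_{k+1}<|x|<r_k\}.
\]
Since $r_{k+1}/r_k\to0$, condition \eqref{eq:CDC} fails along the balls $B_{r_k/2}$. We show that $\sigma(\beta)\ge\beta/2$.

Consider one annulus $a<|x|<b$, where $a=b^2$, and let $\tau=(1-\beta)/(2n)$. Define $w=\min\{W,Z\}$ with
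\[
W=(b-|x|)^\beta+b^\beta-|x|^\beta,\qquad Z=3b^\beta\Big(\frac{|x|-a}{\tau a}\Big)^\beta.
\]
Note that $W\le2(b-|x|)^\beta$, and that $W\ge b^\beta/2$ for $|x|\le b/2$. Where $Z\le W$, we have $|x|-a<\tau a$, and a direct computation gives $-\Delta Z\ge c\delta^{\beta-2}$. Where $W\le Z$, we have $|x|-a\ge c|x|$, and so
\[
-\Delta W\ge c\big((b-|x|)^{\beta-2}+|x|^{\beta-2}\big)\ge c\delta^{\beta-2}.
\]
Hence $-\Delta w\ge c\mu_\beta$, with $c$ independent of the annulus. Moreover,
\[
w\le\sqrt{2b^\beta Z}\le C(|x|-a)^{\beta/2}\quad\text{and}\quad w\le2(b-|x|)^\beta,
\]
so $w\le C\delta^{\beta/2}$. By Theorem \ref{thm:general}, every $\nu\in\M_\beta$ has a solution in $C^s(\cl\Omega)$ for all $s<\beta/2$. By Lemma \ref{lem:CDC} and Corollary \ref{cor:qualitative}, some nonnegative $\nu\in\M_\beta$ has no solution in $C^\beta(\cl\Omega)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ai} H.~Aikawa, H\"older continuity of the Dirichlet solution for a general domain, \emph{Bull. London Math. Soc.} 34 (2002), 691--702.

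\bibitem{AS} H.~Aikawa and N.~Shanmugalingam, H\"older estimates of $p$-harmonic extension operators, \emph{J. Differential Equations} 220 (2006), 18--45.

\bibitem{An} A.~Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, \emph{J. London Math. Soc. (2)} 34 (1986), 274--290.

\bibitem{BB} G.~Barles and J.~Busca, Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term, \emph{Comm. Partial Differential Equations} 26 (2001), 2323--2337.

\bibitem{Ba} P.~Baroni, Sharp H\"older estimates for $p$-Laplace type equations with measure data, arXiv:2612.06270.

\bibitem{Ca} L.~A.~Caffarelli, Interior a priori estimates for solutions of fully nonlinear equations, \emph{Ann. of Math. (2)} 130 (1989), 189--213.

\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{H23} T.~Hara, Global H\"older solvability of linear and quasilinear Poisson equations, arXiv:2311.09701.

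\bibitem{H26} T.~Hara, Weighted and nonlocal Poisson equations on domains with capacity density conditions, arXiv:2610.32070.

\bibitem{H26p} T.~Hara, Global H\"older solvability for parabolic equations with interior Morrey data, arXiv:2610.37528.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, 2006.

\bibitem{KZ} T.~Kilpel\"ainen and X.~Zhong, Removable sets for continuous solutions of quasilinear elliptic equations, \emph{Proc. Amer. Math. Soc.} 130 (2002), 1681--1688.

\bibitem{Li85} G.~M.~Lieberman, Regularized distance and its applications, \emph{Pacific J. Math.} 117 (1985), 329--352.

\bibitem{Li93} G.~M.~Lieberman, Sharp forms of estimates for subsolutions and supersolutions of quasilinear elliptic equations involving measures, \emph{Comm. Partial Differential Equations} 18 (1993), 1191--1212.

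\bibitem{MZ} J.~Mal\'y and W.~P.~Ziemer, \emph{Fine Regularity of Solutions of Elliptic Partial Differential Equations}, American Mathematical Society, 1997.

\bibitem{Pe} O.~Perron, Die Stabilit\"atsfrage bei Differentialgleichungen, \emph{Math. Z.} 32 (1930), 703--728.

\bibitem{RZ} J.-M.~Rakotoson and W.~P.~Ziemer, Local behavior of solutions of quasilinear elliptic equations with general structure, \emph{Trans. Amer. Math. Soc.} 319 (1990), 747--764.

\bibitem{Se} J.~Seo, Weighted Sobolev space theory for Poisson's equation in non-smooth domains, arXiv:2403.18865.

\bibitem{T} P.~Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.

\bibitem{Gap} \emph{The $C^{p'}$-regularity conjecture and the strict H\"older exponent gap}, preprint, arXiv:2612.14421.

\end{thebibliography}

\end{document}
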